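\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GHZ}{\mathsf{GHZ}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Tr}{\mathsf{Tr}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Parallel Repetition for the GHZ Game by Counting Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the value of the $n$-fold GHZ game is at most $2^{-\Omega(n)}$. In particular it is at most $n^{-\Omega(1)}$, as shown by Holmgren and Raz and by Girish, Holmgren, Mittal, Raz and Zhan. Like their proofs, ours covers every game of value less than $1$ with the GHZ query distribution, whatever its predicate. It uses only Jensen's inequality and the pigeonhole principle.

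Exponential decay for these games is already known, as a case of a recent theorem on all multi-player games. Our contribution is the proof, which takes about a page.
\end{abstract}

\section{Introduction}

In a multi-player game $\cG$, a referee draws one query for each player from a known joint distribution. The players answer without communicating, and a fixed predicate of the queries and answers decides whether they win. Their best winning probability is the \textsf{value} $\val(\cG)$. In the \textsf{parallel repetition} $\cG^n$, each player receives $n$ queries at once, from independent copies of $\cG$, and the players must win all the copies.

Suppose that $\val(\cG)<1$. For two players, Raz~\cite{Raz98} proved that $\val(\cG^n)$ decays exponentially. For more players, the only general bound was for a long time the very slow one of Verbitsky~\cite{Ver96}. Dinur, Harsha, Venkat and Yuen~\cite{DHVY17} proposed the GHZ game~\cite{GHZ89} as a test case. Its three queries are uniformly random bits subject to having even parity, and the players must answer with bits whose XOR equals the OR of the queries. The following theorem is due to Holmgren and Raz~\cite{HR20}, and was given a simpler proof by Girish, Holmgren, Mittal, Raz and Zhan~\cite{GHMRZ21}.

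\begin{theorem}\label{thm:poly}
$\val(\GHZ^n)\le n^{-\Omega(1)}$.
\end{theorem}

Both proofs allow any predicate and any constant-size answer sets, provided that the value is less than $1$. We keep this generality and prove an exponential bound.

\begin{theorem}\label{thm:main}
Let $\cG$ be a three-player game with the GHZ query distribution and $\val(\cG)<1$, in which the third player has $s$ possible answers. Let $K=(s+1)^2\binom{s+1}{2}$. Then for every $n\ge 1$,
\[
\val(\cG^n)\le \left(1+(2s)^{-K}\right)^{-n/K}.
\]
\end{theorem}

Theorem~\ref{thm:poly} is a consequence of the case $s=2$, since $e^{-cn}\le n^{-c}$ for every $c>0$. Sections~\ref{sec:count} and~\ref{sec:main} contain the whole proof.

\subsection{Technical Overview}

Fix a strategy for $\cG^n$ that wins with probability $\eta$. The queries have the form $(x,y,x+y)$ with $x,y\in\F_2^n$, so the winning queries form a bipartite graph $W$ of pairs $(x,y)$, of density $\eta$.

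\paragraph{Rectangles}
Consider a rectangle $\{x,x'\}\times\{y,y'\}\subseteq W$, and a coordinate $i$ in which $x$ differs from $x'$ and $y$ differs from $y'$. In that coordinate, the players win on all four queries of $\cG$. This fails to be a perfect strategy for $\cG$ only because the third player sees four different vectors: a \emph{diagonal} pair $x+y,\ x'+y'$, sharing one bit in coordinate $i$, and an \emph{off-diagonal} pair $x+y',\ x'+y$, sharing the opposite bit. If the third player's $i$-th answer is constant on each pair, we have a contradiction.

\paragraph{Making the Answers Agree}
For the off-diagonal pair, we pass to a subgraph $W_i\subseteq W$ of density at least $\eta/(2s)$, on which the third player's $i$-th query bit and $i$-th answer are constant. For the diagonal pair, we take $s+1$ vectors, every two of which form the diagonal of a rectangle. Two of them must get the same $i$-th answer. Such a family of rectangles is easy to find in any dense graph.

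\paragraph{Flipping a Bit}
Inside $W_i$, the diagonal and off-diagonal vectors all have the same $i$-th bit. So we need a second family of rectangles in $W$, with the same off-diagonal vectors, but with the $i$-th bit of the diagonal vectors flipped. To find it, choose all the vectors at random, and let $E_i$ be the event that they come from a family in $W_i$ once bit $i$ of each diagonal vector is flipped. If two of these events occur together, we get the two families that we need. The events are therefore disjoint. Each has probability at least $(\eta/(2s))^K$, so $\eta\le 2s\cdot n^{-1/K}$. Using one event for each \emph{set} of coordinates gives the exponential bound with no extra work.

\subsection{Comparison to Earlier Proofs}\label{sec:compare}

Our starting point is the \emph{bow tie} of~\cite{GHMRZ21}, a rectangle whose diagonal vectors coincide, as do its off-diagonal vectors. Claim~\ref{claim:bowtie} is their embedding argument, with equality of vectors weakened to agreement in one coordinate. The weakening is what saves the work: bow ties are hard to find in a dense set, and rectangles are easy. We need no reduction to product events, no partition into subspaces and no Fourier analysis. Liu, Lovett and Mittal~\cite{LLM26} improved the bound for the same class of games to $\exp(-n^{\Omega(1)})$, using spreadness.

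The closest earlier work is the theorem of Gemini~\cite{Gem26} that every multi-player game of value less than $1$ has exponential decay. We know it through Mittal's simplified exposition~\cite{Mit26}. That proof repeatedly clones players, and forces the clones to answer consistently for one player--question pair at a time. Each step builds a high-dimensional grid game and applies the Hales--Jewett theorem. (According to~\cite{Mit26}, the original avoids Hales--Jewett and gets better constants.) The plan of forcing consistency by a Ramsey-type argument is theirs. Our argument is specific to the GHZ distribution, where a rectangle leaves only two pairs to be made consistent. We handle one by the pigeonhole principle and the other by the disjoint events above, so there is no induction and no Ramsey theorem. The disjoint events are the step that we believe to be new. Our counting lemma rests on the classical count of complete bipartite subgraphs~\cite{KST54} and on conditionally independent copies, which also appear in~\cite{HHR16,BM26,Mit26}.

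Other proofs of exponential decay rely on the XOR predicate. The first, by Braverman, Khot and Minzer~\cite{BKM23}, encodes a strategy in $\Z_4^n$ and applies the Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality. Braverman and Minzer~\cite{BM26} treat all XOR games by doubling the players, extracting a structured contradiction from the new game, and turning it into a sequence of Cauchy--Schwarz steps. The $\Z_4$ encoding also makes the GHZ game an instance of the sum-difference problem of Katz and Tao~\cite{KT99}; the preprint~\cite{SD26} already connects the two subjects. That route says nothing about general predicates, but it gives a far better constant than Theorem~\ref{thm:main}. Appendix~\ref{app:xor}, which the main proof does not use, gives a condensed version of it.

\section{Notation \& Preliminaries}

We write $U=\F_2^n$ and $[n]=\{1,\dots,n\}$. The $i$-th coordinate of a vector $v$ is $v(i)$, and $1_I\in U$ is the indicator vector of $I\subseteq[n]$. The density of $S\subseteq U^2$ is $\mu(S)=|S|/|U|^2$. Jensen's inequality is used in the form $\E[X^m]\ge \E[X]^m$, for $X\ge0$ and $m\ge1$.

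The GHZ query distribution is uniform on the four triples $(a,b,a+b)\in\F_2^3$. Let $\cG$ be a game with this distribution and answer sets $A_1,A_2,A_3$. A \textsf{strategy} for $\cG^n$ consists of three functions $f_p:U\to A_p^n$; randomness does not increase the value. Its \textsf{winning set} $W\subseteq U^2$ consists of the pairs $(x,y)$ such that the answers $f_1(x),f_2(y),f_3(x+y)$ win on the queries $x,y,x+y$ in every coordinate. Thus $\val(\cG^n)$ is the largest possible $\mu(W)$.

The GHZ game has value less than $1$, because its four winning conditions add up to $0=1$ modulo $2$.

\section{Key Counting Lemma}\label{sec:count}

\begin{definition}[Trace]
For $S\subseteq U^2$, let
\[
\Tr(S)=\big\{(x+y,\ x'+y',\ x+y')\ :\ \{x,x'\}\times\{y,y'\}\subseteq S\big\},
\]
where $x=x'$ and $y=y'$ are allowed. If a rectangle has trace $(z,z',w)$, then its fourth sum $x'+y$ equals $z+z'+w$.
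\end{definition}

\begin{lemma}\label{lem:count}
Let $S\subseteq U^2$, $L\ge2$ and $M=\binom L2$. Let $z_1,\dots,z_L$ and $(w_{jk})_{1\le j<k\le L}$ be independent and uniform in $U$. Then
\[
\Pr\big[(z_j,z_k,w_{jk})\in\Tr(S)\text{ for all }j<k\big]\ \ge\ \mu(S)^{L^2M}.
\]
\end{lemma}

\begin{proof}
Draw further independent uniform vectors $x_1,\dots,x_L$, and put $y_j=x_j+z_j$. The $2L$ vectors $x_j,y_j$ are then independent and uniform. Let $\Gamma$ be the event that $(x_j,y_k)\in S$ for all $j,k\in[L]$. Two applications of Jensen's inequality give
\[
\Pr[\Gamma]=\E_{x_1,\dots,x_L}\Big[\Pr_y\big[\forall j:\ (x_j,y)\in S\big]^L\Big]
\ \ge\ \Big(\E_y\Big[\Pr_x\big[(x,y)\in S\big]^L\Big]\Big)^L\ \ge\ \mu(S)^{L^2}.
\]
Now condition on $\bar z=(z_1,\dots,z_L)$. For $j<k$, the vector $x_j+y_k=x_j+x_k+z_k$ is still uniform, like $w_{jk}$, and $\Gamma$ implies that $(z_j,z_k,x_j+y_k)\in\Tr(S)$. Hence
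\[
\Pr\big[(z_j,z_k,w_{jk})\in\Tr(S)\ \big|\ \bar z\big]\ \ge\ \Pr[\Gamma\mid\bar z].
\]
Given $\bar z$, these $M$ events are independent. So they all hold with probability at least $\E\big[\Pr[\Gamma\mid\bar z]^M\big]\ge\Pr[\Gamma]^M$.
\end{proof}

\section{Main Proof}\label{sec:main}

Let $\cG$, $s$ and $K$ be as in Theorem~\ref{thm:main}. Fix a strategy $(f_1,f_2,f_3)$ for $\cG^n$, with winning set $W$, and let $\eta=\mu(W)$. The \textsf{$i$-th color} of $z\in U$ is the third player's query and answer in coordinate $i$,
\[
c_i(z)=\big(z(i),\ f_3(z)(i)\big),
\]
which takes at most $2s$ values. The assumption $\val(\cG)<1$ enters only through the next claim, proved in Section~\ref{sec:bowtie}.

\begin{claim}\label{claim:bowtie}
If $(z,z',w)\in\Tr(W)$ satisfies $c_i(z)=c_i(z')$ and $c_i(w)=c_i(z+z'+w)$, then $z(i)=w(i)$.
\end{claim}

For each $I\subseteq[n]$, partition the pairs $(x,y)\in W$ according to the colors $(c_i(x+y))_{i\in I}$, and let $W_I$ be a largest part. Then $\mu(W_I)\ge\eta\,(2s)^{-|I|}$.

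Put $L=s+1$, draw $z_1,\dots,z_L$ and $(w_{jk})_{j<k}$ as in Lemma~\ref{lem:count}, and define the event
\[
E_I:\qquad (z_j+1_I,\ z_k+1_I,\ w_{jk})\in\Tr(W_I)\quad\text{for all }j<k.
\]
Adding $1_I$ to every $z_j$ preserves the joint distribution, so Lemma~\ref{lem:count} gives $\Pr[E_I]\ge\mu(W_I)^K$. We prove the following in Section~\ref{sec:disjoint}.

\begin{claim}\label{claim:disjoint}
The events $E_I$, for $I\subseteq[n]$, are pairwise disjoint.
\end{claim}

Therefore
\[
1\ \ge\ \sum_{I\subseteq[n]}\Pr[E_I]\ \ge\ \eta^K\sum_{I\subseteq[n]}(2s)^{-K|I|}\ =\ \eta^K\left(1+(2s)^{-K}\right)^n,
\]
which proves Theorem~\ref{thm:main}.

\subsection[Proof of Claim 4.1]{Proof of Claim~\ref{claim:bowtie}}\label{sec:bowtie}

\begin{proof}
Let $\{x,x'\}\times\{y,y'\}\subseteq W$ have trace $(z,z',w)$, and suppose that $z(i)\ne w(i)$. We have $x+x'=z'+w$ and $y+y'=z+w$, and also $z'(i)=z(i)$. So $x(i)\ne x'(i)$ and $y(i)\ne y'(i)$, and in coordinate $i$ the rectangle runs through all four queries of $\cG$.

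Define a strategy for $\cG$ as follows. The first player answers $f_1(v)(i)$ on query $v(i)$, for $v\in\{x,x'\}$. The second answers $f_2(v)(i)$ on query $v(i)$, for $v\in\{y,y'\}$. The third answers $f_3(v)(i)$ on query $v(i)$, for $v\in\{z,z',w,z+z'+w\}$; the two color equalities make this well defined. Since the rectangle lies in $W$, this strategy wins on all four queries, contradicting $\val(\cG)<1$.
\end{proof}

\subsection[Proof of Claim 4.2]{Proof of Claim~\ref{claim:disjoint}}\label{sec:disjoint}

\begin{proof}
Suppose that $E_I$ and $E_J$ both occur, where $I\ne J$; say $i\in I\setminus J$. Since $L>s$, there are $j<k$ such that
\[
z=z_j+1_J\quad\text{and}\quad z'=z_k+1_J\qquad\text{satisfy}\qquad f_3(z)(i)=f_3(z')(i).
\]
Put $w=w_{jk}$. By $E_J$, we have $(z,z',w)\in\Tr(W)$. By $E_I$, the vectors
\[
z_j+1_I,\qquad z_k+1_I,\qquad w,\qquad z_j+z_k+w=z+z'+w
\]
are the four sums of a rectangle in $W_I$, so they have the same $i$-th color. In particular, $c_i(w)=c_i(z+z'+w)$, and the first two vectors have $i$-th bit $w(i)$. As $1_I$ and $1_J$ differ in coordinate $i$, it follows that $z(i)=z'(i)\ne w(i)$. Hence also $c_i(z)=c_i(z')$, and this contradicts Claim~\ref{claim:bowtie}.
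\end{proof}

\appendix
\section{A Better Constant for the XOR Predicate}\label{app:xor}

We claim no novelty for the following bound, which follows from the encoding of~\cite{BKM23} and the sum-difference inequality of~\cite{KT99}; see also~\cite{SD26}. The proof below is that of Katz and Tao, shortened by dropping one of their four linked triples and replacing their inductive lemma with H\"older's inequality. The same count of pentagons appears in the work of Mubayi and Solymosi~\cite{MS25}.

\begin{proposition}
$\val(\GHZ^n)\le 2^{-n/6}$ for every $n\ge1$.
\end{proposition}

\begin{proof}
Fix a strategy with winning set $W$, and let $N=2^n$. Reading bits as integers, put $F_p(v)=v+2f_p(v)\in\Z_4^n$. The three query bits of the GHZ game have integer sum equal to twice their OR. So $(x,y)\in W$ if and only if $F_1(x)+F_2(y)+F_3(x+y)=0$. Here and below, the arguments of $F_p$ are added in $U$.

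Call $(u,x,y,z,x')\in U^5$ a \textsf{pentagon} if $W$ contains
\[
(x,u),\qquad (x,y),\qquad (y+z,y),\qquad (x',x'+z),\qquad (x',u).
\]
The alternating sum of the five corresponding equations is
\[
2F_2(u)=-F_3(u+x)+F_3(x+y)-F_1(y+z)+F_2(z+x')-F_3(x'+u).
\]
The left side equals $2u\in\Z_4^n$, which determines $u$. The right side depends only on $u+x$, $x+y$, $y+z$ and $z+x'$, whose sum is $x'+u$. These four vectors thus determine the pentagon, so there are at most $N^4$ pentagons.

Let $V=\{(t,y,u):(t,y),(t,u)\in W\}$. By Cauchy--Schwarz, $|V|\ge|W|^2/N$. For $v=(t,y,u)\in V$, let $a(v)$ count the elements of $V$ with the same value of $(y,u)$, and let $b(v)$ count those with the same value of $(t+y,u)$. Each of the sums $\sum_v1/a(v)$ and $\sum_v1/b(v)$ counts the values taken by a pair of vectors, so is at most $N^2$.

Write $z=t+y$. A choice of $v$, of an element $(x,y,u)$ counted by $a(v)$, and of an element $(x',x'+z,u)$ counted by $b(v)$ gives the pentagon $(u,x,y,z,x')$. Distinct choices give distinct pentagons, so $\sum_va(v)b(v)\le N^4$. By H\"older's inequality,
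\[
|V|^3\le\Big(\sum_v a(v)b(v)\Big)\Big(\sum_v\frac1{a(v)}\Big)\Big(\sum_v\frac1{b(v)}\Big)\le N^8.
\]
Hence $|W|^6\le N^{11}$, that is, $\mu(W)\le N^{-1/6}$.
\end{proof}

\end{document}
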